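\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\A{{\mathbf A}}
\def\ST{{\mathbf S}}
\def\LL{{\mathcal L}}
\def\R{{\mathcal R}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Endomorphisms of hyperelliptic jacobians]{Hyperelliptic jacobians without nontrivial endomorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zarhin's theorem that in characteristic zero the
jacobian of $y^2=(x-t)h(x)$ has geometric endomorphism ring $\Z$ whenever $t$
lies in the ground field and $h(x)$ has even degree $>8$ and symmetric or
alternating Galois group. The proof is linear algebra in the $2$-adic Tate
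module and uses no representation theory. It works for every degree
$\deg(h)\ge 7$ and in every characteristic other than $2$.
\end{abstract}

\maketitle

\section{Statements}
\label{intro}

We denote by $\Z_2$ the ring of $2$-adic integers, by $\F_2$ its residue field,
and by $\ST_m$ and $\A_m$ the symmetric and alternating groups on $m$ letters.
Throughout, $K$ is a field with $\fchar(K)\ne 2$, $\bar K$ is an algebraic
closure of $K$, and $\Gal(K)=\Aut(\bar K/K)$. For an abelian variety $X$ over
$K$, the ring of its endomorphisms over $\bar K$ is $\End(X)$. For a separable
polynomial $f(x)\in K[x]$, we regard the Galois group $\Gal(f)$ as a permutation
group on the roots. The smooth projective model of $y^2=f(x)$ is $C_f$, and its
jacobian is $J(C_f)$.

Zarhin \cite{ZarhinMRL,ZarhinMMJ,ZarhinBSMF} showed that $\End(J(C_f))=\Z$ if
$n=\deg(f)\ge 5$ and $\Gal(f)$ is $\ST_n$ or $\A_n$ (with $n\ge 7$ in
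characteristic $3$). In \cite{ZarhinPLMS} he turned to polynomials
$f(x)=(x-t)h(x)$ with a root $t\in K$. When $\deg(h)$ is odd, moving $t$ to
infinity reduces the question to the earlier result. The even case is the main
theorem of that paper.

\begin{thm}[{\cite[Theorem 1.5]{ZarhinPLMS}}]
\label{old}
Let $\fchar(K)=0$, let $t\in K$, and let $h(x)\in K[x]$ be a polynomial of even
degree $m\ge 10$ with Galois group $\ST_m$ or $\A_m$. Then $\End(J(C_f))=\Z$ for
$f(x)=(x-t)h(x)$.
\end{thm}

The proof in \cite{ZarhinPLMS} has two stages. The first shows that
$\End(J(C_f))\otimes\Q$ is $\Q$ or a quadratic field. It uses the submodule
structure of $\F_2^m$, the structure theory of endomorphism algebras, Schur's
bound for complex projective representations of $\A_m$, and the Feit--Tits
theorem on minimal covers. The second excludes the quadratic field by Wagner's
bound for projective representations in characteristic $2$ and another
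application of the Feit--Tits theorem.

We use none of these tools, and obtain the following statement, which contains
Theorem \ref{old}.

\begin{thm}
\label{main}
Let $\fchar(K)\ne 2$, let $t\in K$, and let $h(x)\in K[x]$ be a separable
polynomial of degree $m\ge 7$ with Galois group $\ST_m$ or $\A_m$. Then
$\End(J(C_f))=\Z$ for $f(x)=(x-t)h(x)$.
\end{thm}

The proof starts from the observation that a symplectic lift of the permutation
$(12)(34)$ to the $2$-adic Tate module cannot have order $2$, even modulo $4$.
A product of four conjugates of the square of a suitable lift has the form
$1+2A$, where $A$ is congruent modulo $2$ to an explicit operator of rank $2$.
These elements force every endomorphism to have an eigenspace of codimension at
most $1$, and such an endomorphism is an integer.

\begin{rem}
For even $m\ge 8$, Theorems 1.4 and 1.5 of \cite{ZarhinPLMS} leave open a
quadratic endomorphism algebra if $m=8$ or $\fchar(K)>0$, and a supersingular
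jacobian if $\fchar(K)>0$. In \cite{ZarhinTAMS} these are excluded under an extra
hypothesis of semistable reduction with toric dimension one. Theorem \ref{main}
excludes them unconditionally. Some lower bound on $m$ is needed: over
$\bar\F_3(z)$ the polynomial $h(x)=x^5-zx^2+1$ has Galois group $\A_5$, and
$y^2=xh(x)$ is isomorphic to the curve $y^2=x^5-zx^3+1$, whose jacobian is
supersingular \cite{ZarhinBSMF}. We make no claim for $m=6$.
\end{rem}

\begin{rem}
The closest earlier argument is due to Yelton \cite{Yelton}, who proves for
$g\ge 2$ that a closed subgroup of $\mathrm{Sp}_{2g}(\Z_2)$ is open if its
reduction contains the standard copy of $\ST_{2g+1}$ or $\ST_{2g+2}$ (see also
\cite{LSTX}). The idea of squaring a lift of an involution and adding up its
conjugates modulo $4$ appears in \cite[Sect.~3.1]{Yelton}, where the involution
is a transposition. Yelton notes that his method does not seem to adapt easily
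to alternating groups, and he does not treat groups on $2g$ letters, which is
the situation of Theorem \ref{old}. Lemma \ref{key} below covers both. No result
of \cite{Yelton} or \cite{ZarhinPLMS} is used in our proof.
\end{rem}

Section \ref{group} contains the linear algebra. In Section \ref{AV} we apply it
to the Tate module of an arbitrary abelian variety, and in Section \ref{hyper}
we deduce Theorem \ref{main}.

\section{Symplectic lifts of alternating groups}
\label{group}

\begin{sect}
\label{setup}
Let $T$ be a free $\Z_2$-module of rank $2g$ and put $V=T/2T$. A bar denotes
reduction modulo $2$. In this section we are given:
\begin{itemize}
\item an alternating bilinear form $\langle\ ,\ \rangle:T\times T\to\Z_2$ whose
reduction, denoted in the same way, is not identically zero on $V$;
\item distinct vectors $e_1,\dots,e_m$ that span $V$, with $m\ge 7$;
\item a subgroup $G\subset\Aut_{\Z_2}(T)$ that preserves the form and permutes
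the $e_i$, inducing on them the group $\A_m$.
\end{itemize}
Since $\A_m$ is doubly transitive and the form on $V$ is non-zero,
$\langle e_i,e_j\rangle=1$ for all $i\ne j$. The Gram matrix of the $e_i$ thus
differs from the identity by a matrix of rank $1$, so the form on $V$ has rank at
least $m-1\ge 2g-1$. This rank is even. Hence the form on $V$ is nondegenerate,
and $g\ge 3$.

For $i\ne j$ put $e_{ij}=e_i+e_j$. Then
\begin{equation}
\label{pairing}
\langle e_k,e_{ij}\rangle=1 \iff k\in\{i,j\}.
\end{equation}
For $u,w\in V$ define $N_{u,w}\in\End_{\F_2}(V)$ by
$$N_{u,w}(x)=\langle x,u\rangle w+\langle x,w\rangle u.$$
If $\langle u,w\rangle=0$ then $N_{u,w}$ kills $u$ and $w$, so $N_{u,w}^2=0$.
\end{sect}

\begin{lem}
\label{key}
Let $u=e_{ij}$ and $w=e_{kl}$, where $i,j,k,l$ are distinct. Then $G$ contains
an element $1+2A$ with $A\in\End_{\Z_2}(T)$ and $\bar A=N_{u,w}$.
\end{lem}

\begin{proof}
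After renumbering, $u=e_{15}$ and $w=e_{26}$.

To each element of $G$ of the form $1+2A$ attach the $m\times m$ matrix $b$ over
$\F_2$ with entries $b_{ij}=\langle\bar Ae_i,e_j\rangle$. It determines $\bar A$,
by nondegeneracy. It is symmetric, because the invariance of the form gives
$\langle Ax,y\rangle+\langle x,Ay\rangle\equiv 0\pmod 2$. Let $\LL$ be the set
of all these matrices. Taking products in $G$ shows that $\LL$ is closed under
addition. Conjugating in $G$ shows that $\LL$ is stable under
$$b\mapsto b^{\pi}:=(b_{\pi(i)\pi(j)})\qquad\text{for all }\pi\in\A_m.$$

Choose $\tau\in G$ inducing $(12)(34)(567)$ and put $\sigma=\tau^3$. Then
$\sigma$ induces $(12)(34)$, so $\sigma^2=1+2A$ for some $A$ that commutes with
$\tau$. Let $b\in\LL$ be the matrix attached to $\sigma^2$. For every $x\in T$,
$$2\langle Ax,\sigma x\rangle
=\langle\sigma^2x,\sigma x\rangle-\langle x,\sigma x\rangle
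=2\langle\sigma x,x\rangle.$$
Cancelling $2$ and taking $\bar x=e_1$, we find
\begin{equation}
\label{b12}
b_{12}=1.
\end{equation}
Next take $\bar x=e_5$. Then $(\sigma-1)x=2y$ for some $y\in T$, and
$Ax=(\sigma+1)y$. So $\bar Ae_5$ lies in
$(\bar\sigma+1)V=\F_2e_{12}+\F_2e_{34}$, a subspace on which $\tau$ acts
trivially. It follows that
$\bar Ae_6=\bar A\bar\tau e_5=\bar\tau\bar Ae_5=\bar Ae_5$. Using
\eqref{pairing}, we get
\begin{equation}
\label{b5}
b_{51}=b_{52},\qquad b_{56}=0,\qquad b_{5j}=b_{6j}\ \text{ for all }j.
\end{equation}

Since $b$ is symmetric, the last equality says that $b$ is fixed by the
\emph{odd} permutation $(56)$. Therefore $b^\pi\in\LL$ for all $\pi\in\ST_m$, and
$$c:=b+b^{(15)}+b^{(26)}+b^{(15)(26)}\in\LL.$$
If $\{i,j\}$ is disjoint from $\{1,5\}$ or from $\{2,6\}$, the four terms of
$c_{ij}$ cancel in pairs. Otherwise one of $i,j$ lies in $\{1,5\}$ and the other
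in $\{2,6\}$, and then
$$c_{ij}=b_{12}+b_{52}+b_{61}+b_{56}=1$$
by \eqref{b12} and \eqref{b5}. By \eqref{pairing}, this means that
$c_{ij}=\langle N_{u,w}e_i,e_j\rangle$ for all $i,j$.
\end{proof}

\begin{thm}
\label{eigen}
In the setting of \ref{setup}, let $r\in\End_{\Z_2}(T)$ commute with a subgroup
of finite index in $G$. Then $r-\lambda$ has rank at most $1$ for some
$\lambda\in\Z_2$.
\end{thm}

\begin{proof}
Let $\R$ be the centralizer of $r$ in $\End_{\Z_2}(T)$, and let
$\bar\R\subset\End_{\F_2}(V)$ be its image modulo $2$. Both are rings.

\emph{Step 1: $\bar\R$ contains the operators $N_{u,w}$ of Lemma \ref{key}.}
Take $1+2A\in G$ as in the lemma. Its square is $1+4B$ with $B=A+A^2$, and
$\bar B=N_{u,w}$ because $N_{u,w}^2=0$. Some power $(1+4B)^d$ with $d\ge 1$
commutes with $r$. As in the usual proof of Minkowski's lemma, we expand
$$\frac{(1+4B)^d-1}{4d}=B+\sum_{s=2}^{d}\binom{d-1}{s-1}\frac{4^{s-1}}{s}B^s.$$
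Since $4^{s-1}/s\in 2\Z_2$ for $s\ge 2$, this is an element of $\R$ with
reduction $N_{u,w}$.

\emph{Step 2: for each $u=e_{ij}$, the operator $x\mapsto\langle x,u\rangle u$
lies in $\bar\R$.}
Choose distinct indices $k,l,l'$ outside $\{i,j\}$ and put $w=e_{kl}$,
$w'=e_{kl'}$. By \eqref{pairing}, $N_{u,w'}$ kills $u$ and sends $w$ to $u$. So
the operator in question is $N_{u,w'}N_{u,w}$.

\emph{Step 3: eigenvectors of $r$.}
For $2\le j\le m$ choose $p_j\in\R$ with
$\bar p_j(x)=\langle x,e_{1j}\rangle e_{1j}$, and put $p=p_2p_3$. Then
$\bar p(x)=\langle x,e_{13}\rangle e_{12}$, so $\bar p$ is a projection onto the
line $\F_2e_{12}$. In particular $1$ is a simple root of its characteristic
polynomial. By Hensel's lemma, $p$ has a simple eigenvalue $\mu\in 1+2\Z_2$.
Hence $\ker(p-\mu)=\Z_2v$ for some $v\in T\setminus 2T$, and $\bar v=e_{12}$
because $\bar p\bar v=\bar v$.

Since $r$ commutes with $p$, we have $rv=\lambda v$ for some $\lambda\in\Z_2$.
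Since $r$ commutes with each $p_j$, the kernel of $r-\lambda$ contains
$v,p_3v,\dots,p_mv$. These vectors reduce to $e_{12},e_{13},\dots,e_{1m}$, which
together with $e_1$ span $V$. So this kernel has rank at least $2g-1$.
\end{proof}

\section{Abelian varieties and their Tate modules}
\label{AV}

Let $X$ be an abelian variety of dimension $g>0$ over $K$, and let
$X_2\subset X(\bar K)$ be its $2$-torsion subgroup. The Tate module $T=T_2(X)$ is
free of rank $2g$ over $\Z_2$, and $T/2T=X_2$ as Galois modules. We need the
following textbook facts \cite[Sect.~18--20]{MumfordAV}.
\begin{itemize}
\item[(a)] A polarization over $K$ gives a non-zero alternating form
$T\times T\to\Z_2$, which $\Gal(K)$ multiplies by the cyclotomic character.
\item[(b)] Each $r\in\End(X)$ is defined over a finite extension of $K$, so its
action on $T$ commutes with a subgroup of finite index in $\Gal(K)$.
\item[(c)] The characteristic polynomial of $r\in\End(X)$ on $T$ has coefficients
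in $\Z$. The rank of $r$ on $T$ is twice the dimension of the abelian subvariety
$r(X)$.
\end{itemize}

The next statement extends \cite[Theorem 4.2]{ZarhinPLMS}.

\begin{thm}
\label{mainAV}
Suppose that $X_2$ is spanned by $m\ge 7$ distinct points that are permuted by
$\Gal(K)$, the induced permutation group being $\ST_m$ or $\A_m$. Then
$\End(X)=\Z$.
\end{thm}

\begin{proof}
Divide the form in (a) by a power of $2$ so that it is still $\Z_2$-valued and is
non-zero modulo $2$. Let $G$ be the commutator subgroup of the image of $\Gal(K)$
in $\Aut_{\Z_2}(T)$. It preserves the form, and on the $m$ given points it
induces $[\ST_m,\ST_m]=[\A_m,\A_m]=\A_m$. So we are in the setting of
\ref{setup}; in particular, $g\ge 3$.

Let $r\in\End(X)$. By (b) and Theorem \ref{eigen}, there is $\lambda\in\Z_2$ such
that $r-\lambda$ has rank at most $1$ on $T$. Thus $\lambda$ is a root of
multiplicity at least $2g-1>g$ of the characteristic polynomial of $r$, which is
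monic of degree $2g$ with integer coefficients. Every conjugate of $\lambda$ over
$\Q$ is a root of the same multiplicity, so $\lambda$ has no other conjugate and
$\lambda\in\Z$. Now $r-\lambda$ is an endomorphism of $X$ of rank at most $1$ on
$T$. By (c) its image has dimension $0$, that is, $r=\lambda$.
\end{proof}

\section{Points of order 2 on hyperelliptic jacobians}
\label{hyper}

Let $C_f$ have genus $g\ge 2$, so that $\deg(f)$ is $2g+1$ or $2g+2$. The double
cover $x:C_f\to{\mathbb P}^1$ has $2g+2$ ramification points: the points
$(\alpha,0)$ with $f(\alpha)=0$, and the point at infinity if $\deg(f)$ is odd.
List them in any order as $P_0,\dots,P_{2g+1}$, and let $e_i$ be the class of the
divisor $P_i-P_0$. It is classical \cite[Ch.~IIIa, Sect.~2]{MumfordTata} that
$e_1,\dots,e_{2g+1}$ span the $\F_2$-vector space $J(C_f)_2$, with the single
relation $e_1+\dots+e_{2g+1}=0$. So these classes are distinct, and any $2g$ of
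them span $J(C_f)_2$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{old}]
Since $h(x)$ is irreducible, $h(t)\ne 0$ and $f(x)$ is separable. Let
$\alpha_1,\dots,\alpha_m$ be the roots of $h(x)$; here $m$ is $2g$ or $2g+1$.
Take $P_0=(t,0)$ and $P_i=(\alpha_i,0)$ for $1\le i\le m$. Then $e_1,\dots,e_m$
are distinct and span $J(C_f)_2$. As $P_0$ is $K$-rational, $\Gal(K)$ permutes
them exactly as it permutes the $\alpha_i$. Theorem \ref{mainAV} gives
$\End(J(C_f))=\Z$.
\end{proof}

\begin{rem}
The argument also recovers, for $n=\deg(f)\ge 7$, the theorem of
\cite{ZarhinMRL,ZarhinMMJ,ZarhinBSMF} on polynomials with $\Gal(f)=\ST_n$ or
$\A_n$. If $n$ is odd, take for $P_0$ the point at infinity and apply Theorem
\ref{mainAV} with $m=n$. If $n$ is even, adjoin one root of $f(x)$ to $K$ and
apply Theorem \ref{main} with $m=n-1$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao, Y. Xu,
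\emph{Lifting subgroups of symplectic groups over $\Z/\ell\Z$}.
arXiv:1607.04698.

\bibitem{MumfordAV} D. Mumford, \emph{Abelian varieties}, second edition.
Oxford University Press, London, 1974.

\bibitem{MumfordTata} D. Mumford, \emph{Tata lectures on theta II}.
Progress in Mathematics \textbf{43}, Birkh\"auser, Boston, 1984.

\bibitem{Yelton} J. Yelton,
\emph{Lifting images of standard representations of symmetric groups}.
arXiv:1903.06148.

\bibitem{ZarhinMRL} Yu. G. Zarhin,
\emph{Hyperelliptic jacobians without complex multiplication}.
Math. Res. Lett. \textbf{7} (2000), 123--132.

\bibitem{ZarhinMMJ} Yu. G. Zarhin,
\emph{Very simple $2$-adic representations and hyperelliptic jacobians}.
Moscow Math. J. \textbf{2} (2002), 403--431.

\bibitem{ZarhinBSMF} Yu. G. Zarhin,
\emph{Non-supersingular hyperelliptic jacobians}.
Bull. Soc. Math. France \textbf{132} (2004), 617--634.

\bibitem{ZarhinPLMS} Yu. G. Zarhin,
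\emph{Families of absolutely simple hyperelliptic jacobians}.
Proc. London Math. Soc. (3) \textbf{100} (2010), 24--54; arXiv:0804.4264.
(Theorem numbers refer to the arXiv version.)

\bibitem{ZarhinTAMS} Yu. G. Zarhin,
\emph{Two-dimensional families of hyperelliptic jacobians with big monodromy}.
Trans. Amer. Math. Soc. \textbf{368} (2016), 3651--3672; arXiv:1310.6532.

\end{thebibliography}

\end{document}
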